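# Cauchy–Schwarz Data Fusion Bounds Are Nearly Tight in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** When variables are recorded in separate data sets that share only covariates, their cross moments are only partially identified. The tight bounds are conditional optimal transport values and are hard to estimate. Analysts therefore use Cauchy–Schwarz outer bounds, which involve only conditional means and covariances. We determine how much this gives away. For two data sets with log-concave conditional distributions, the Cauchy–Schwarz interval is at most $5/4$ times as long as the tight interval, in every dimension. No factor below $12/\pi^2\approx1.216$ is possible. For any number of data sets and any quadratic estimand, each endpoint is off by at most $1/5$ of the interval's length, and the best possible fraction is at least $0.184$. Without shape assumptions we find the worst-case fraction exactly: it is $1-\kappa^2$, where $\kappa$ measures how strongly the outcomes can be correlated with a Gaussian vector. It follows that, under log-concavity, confidence intervals built from accurate mean and covariance regressions are nearly as short as any valid interval can be.

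## 1 Introduction

### 1.1 Motivation

Suppose one survey records household spending in many categories, another records holdings of many assets, and both record demographics. The covariances between spending and assets are not identified, but the two surveys restrict them. The same structure arises when a questionnaire is split among respondents, or when an experiment reveals only one of several potential outcomes per subject.

Two kinds of bounds are available. The *tight* bounds optimize over all couplings of the conditional distributions. They lose no information, but for vector outcomes they require solving an optimal transport problem between unknown distributions at every covariate value. The *Cauchy–Schwarz* bounds require only that the joint covariance matrix be positive semidefinite. Jiang and Janson (2025) showed that they admit efficient inference by double machine learning, using ordinary regressions.

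The case for the second approach rests on the belief that little is lost. Jiang and Janson support this with a condition for exact tightness and with simulations, but give no bound on the loss when the condition fails. There is reason for concern. In dimension $p$, the Cauchy–Schwarz interval can be too long by a factor of order $\sqrt{p/\log p}$ (Section 4). We show that a standard nonparametric shape constraint removes all dependence on dimension and leaves a loss close to that of a scalar exponential variable.

### 1.2 Problem Statement

There are $K\ge2$ data sets with common covariates $X$. A label $R\in\{1,\dots,K\}$ records the source of an observation, and when $R=k$ we observe $(X,Y_k)$. We assume that $R$ is independent of $(Y_1,\dots,Y_K)$ given $X$, and that $e_k(X)=\mathbb P(R=k\mid X)>0$.

For known functions $f_k$, let $U_k=f_k(Y_k,X)\in\mathbb R^{p_k}$ be square integrable, and stack these vectors into $U$. The estimand is
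$$\theta=\mathbb E[U^TC(X)U],$$
where $C(x)$ is a known, bounded, symmetric block matrix. Its diagonal blocks contribute identified terms that shift all bounds equally, so we take them to be zero. The decomposable estimands $\mathbb E[f(Y,X)^Tg(Z,X)]$ of Jiang and Janson are the case $K=2$, $C_{12}=I/2$. Larger $K$ covers, for example, the variance of a total across several surveys or of a contrast among several potential outcomes.

### 1.3 Related Work

Covariance bounds are classical in statistical matching (Kadane, 1978; Moriarity and Scheuren, 2001). For two vectors they are equivalent to the lower bound of Gelbrich (1990) on the Wasserstein distance, which is attained by Gaussians. Ji, Lei and Spector (2023) target the tight bounds by duality, and their intervals approach those bounds when the conditional distributions are estimated well. For $p$ outcomes and $d$ covariates, Lin et al. (2025) estimate the tight bounds at rate $n^{-1/(d+\max(2,p))}$, up to a logarithm. Wang, Zhang and Gao (2026) give a relaxation for large $p$ that is nearly tight under a spiked transport model. We know of no earlier dimension-free guarantee for the covariance bounds over all log-concave distributions.

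Our proofs borrow from two other literatures. The first concerns Grothendieck's inequality. Rounding a semidefinite solution through a Gaussian vector and discarding a positive semidefinite remainder is due to Rietz (1974) and Nesterov (1998); see also Alon and Naor (2006) and Bandeira, Kennedy and Singer (2016). Cancelling the nonlinear terms in advance is an idea of Krivine (1979). Our lower bound adapts the classical example showing that $2/\pi$ is optimal for signs.

The second concerns the differentiated Monge–Ampère equation (Caffarelli, 2000; Kolesnikov, 2013). Chen and Klartag (2026) symmetrized its third-derivative terms to prove the sharp thin-shell inequality. OpenAI (2026) applied such estimates to the transport map from a Gaussian, in coordinates chosen by a topological argument, and Kipp and Milman (2026) used Gaussian transport to reprove the slicing theorem. Our Lemma 2 follows from the multiplier calculation in Section 2 of OpenAI (2026) with a quadratic multiplier. We claim no novelty for it, and prove it for completeness.

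### 1.4 Our Contribution

We prove that the Cauchy–Schwarz bounds are nearly tight for log-concave outcomes, with constants that depend on no dimension and are within $0.025$ of optimal (Theorem 1). The proof turns a trace inequality for transport maps into an inequality that holds in every direction at once (Theorem 2), and then uses it to construct couplings.

For arbitrary outcomes, we show that a single index determines the worst-case endpoint error exactly (Theorems 3 and 4). We then derive a length guarantee for regression-based confidence intervals (Theorem 5). We do not determine the exact infimum of the squared index over log-concave distributions, but we confine it to $[0.8,0.816]$.

### 1.5 Notation

We write $A\preceq B$ when $B-A$ is positive semidefinite. A *contraction* is a matrix of operator norm at most one, and $\|\cdot\|_*$ is the nuclear norm. A distribution is *isotropic* if it has mean zero and identity covariance. Log-concave distributions may be supported on an affine subspace. Throughout, $G$ is a standard Gaussian vector with law $\gamma$. For $F\in L^2(\gamma;\mathbb R^p)$, we write $F_j$ for the component of degree $j$ in its Hermite expansion.

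## 2 Partially Identifiable Bounds

### 2.1 Tight and Cauchy–Schwarz Bounds

Let $\mu_k(x)$ be the law of $U_k$ given $X=x$, with mean $m_k(x)$ and covariance $A_k(x)$. These are identified. Define
$$\mathcal I(x)=\{\operatorname{Cov}(U):U_k\sim\mu_k(x)\text{ for all }k\},\qquad \mathcal S(x)=\{\Sigma\succeq0:\Sigma_{kk}=A_k(x)\text{ for all }k\}.$$
Both sets are convex and compact, and $\mathcal I(x)\subseteq\mathcal S(x)$. With $m$ the stacked mean, the tight and Cauchy–Schwarz upper bounds are
$$\theta_{\rm U}=\mathbb E\Big[m^TCm+\max_{\Sigma\in\mathcal I(X)}\operatorname{tr}(C\Sigma)\Big],\qquad \theta_{\rm U}^{\rm CS}=\mathbb E\Big[m^TCm+\max_{\Sigma\in\mathcal S(X)}\operatorname{tr}(C\Sigma)\Big].$$
The lower bounds $\theta_{\rm L}$ and $\theta_{\rm L}^{\rm CS}$ use minima.

Any coupling of the $U_k$ extends to the $Y_k$ by drawing each $Y_k$ given $(U_k,X)$. With a standard measurable selection, this shows that $[\theta_{\rm L},\theta_{\rm U}]$ is the identified set. For $K=2$ and $C_{12}=I/2$, the maximum over $\mathcal S(x)$ is $\operatorname{tr}\{(A_2^{1/2}A_1A_2^{1/2})^{1/2}\}$, as in Theorem 1 of Jiang and Janson (2025).

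Write
$$W=\theta_{\rm U}^{\rm CS}-\theta_{\rm L}^{\rm CS}=\mathbb E[W(X)],$$
where $W(x)$ is the length of the range of $\operatorname{tr}(C(x)\Sigma)$ over $\mathcal S(x)$.

### 2.2 Log-Concave Outcomes

Our main result allows the conditional distributions to have different shapes and to depend arbitrarily on $x$.

**Theorem 1.** *Suppose that $\mu_k(x)$ is log-concave for every $k$ and almost every $x$.*

*(a) For any number of data sets,*
$$\theta_{\rm U}^{\rm CS}-\theta_{\rm U}\le\frac W5,\qquad\theta_{\rm L}-\theta_{\rm L}^{\rm CS}\le\frac W5 .$$

*(b) For two data sets, $\theta_{\rm U}-\theta_{\rm L}\ge\frac45W$.*

*(c) If each $\mu_k(x)$ is also symmetric about its mean, then (a) holds with $1/16$ in place of $1/5$.*

The proof is in Appendix C. The constant in (b) cannot exceed $\pi^2/12\approx0.822$. To see this, let $U_1,U_2\in\mathbb R^p$ each have independent standard exponential coordinates, and let $\theta=\mathbb E[U_1^TU_2]$. Coupling the coordinates comonotonically or countermonotonically, and using $\int_0^1\log u\log(1-u)\,du=2-\pi^2/6$, gives
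$$[\theta_{\rm L},\theta_{\rm U}]=[(2-\pi^2/6)p,\;2p],\qquad[\theta_{\rm L}^{\rm CS},\theta_{\rm U}^{\rm CS}]=[0,\;2p].\tag{1}$$
Section 2.3 shows that the constants in (a) and (c) are also nearly optimal.

Part (a) gives an *inner* bound from two moments: every value in $[\theta_{\rm L}^{\rm CS}+W/5,\ \theta_{\rm U}^{\rm CS}-W/5]$ is compatible with the data. If this interval has zero in its interior, no analysis of these data sets can determine the sign of $\theta$.

Part (a) also reverses Gelbrich's inequality. For centered log-concave $\mu,\nu$ on $\mathbb R^p$ with covariances $A,B$, and $\Delta=\operatorname{tr}\{(B^{1/2}AB^{1/2})^{1/2}\}$, the quadratic Wasserstein distance $\mathcal W_2$ satisfies
$$\operatorname{tr}A+\operatorname{tr}B-2\Delta\ \le\ \mathcal W_2^2(\mu,\nu)\ \le\ \operatorname{tr}A+\operatorname{tr}B-\tfrac65\Delta .$$

Theorem 1 rests on the following representation, proved in Appendix A.

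**Theorem 2.** *Let $\mu$ be isotropic and log-concave on $\mathbb R^p$. There is a map $F:\mathbb R^p\to\mathbb R^p$ with $F(G)\sim\mu$ such that the matrices $B_j=\mathbb E[F_j(G)F_j(G)^T]$ satisfy*
$$\sum_{j\ge2}j(3j-4)\,B_j\preceq B_1.\tag{2}$$
*If $\mu$ is symmetric, then $F$ can be taken odd.*

The weights in (2) begin $4,15,32$, and $\sum_{j\ge1}B_j=I$. Hence a log-concave vector is a function of a Gaussian vector whose linear part carries at least $80\%$ of the variance *in every direction*. Control in every direction is needed because the estimand may weight the directions arbitrarily.

### 2.3 Arbitrary Outcomes

**Definition 1.** The *Gaussian index* $\kappa(\mu)$ of an isotropic distribution $\mu$ is the largest $\rho\ge0$ for which some coupling of $V\sim\mu$ and $G$ has $\mathbb E[VG^T]=\rho I$. The index of any other distribution with finite variance is that of its standardization on its affine hull. A point mass has index one.

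**Theorem 3.** *Suppose that $\kappa(\mu_k(x))\ge\kappa$ for every $k$ and almost every $x$. For almost every $x$ and every $\Sigma\in\mathcal S(x)$, there is $\Sigma'\in\mathcal S(x)$ such that*
$$\kappa^2\Sigma+(1-\kappa^2)\Sigma'\in\mathcal I(x).$$
*Moreover, each Cauchy–Schwarz endpoint is within $(1-\kappa^2)W$ of the corresponding tight endpoint, and*
$$\theta_{\rm U}-\theta_{\rm L}\ge\max\{2\kappa^2-1,\ \kappa^4/4\}\,W.$$

The next result shows that the index is necessary and that the endpoint constant is exact.

**Theorem 4.** *Let $\mu$ be isotropic with index $\kappa$.*

*(a) There is a problem with no covariates and two data sets, with laws $\mu$ and $\gamma$, in which $\theta_{\rm U}-\theta_{\rm L}=\kappa W$ and $W>0$.*

*(b) Suppose $\mu$ has finite fourth moments. For every $\delta>0$ there are $N$, $K$ and a problem with no covariates and $K$ data sets, each with law $\mu^{\otimes N}$, in which $W>0$ and*
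$$\theta_{\rm U}^{\rm CS}-\theta_{\rm U}\ge(1-\kappa^2-\delta)W.$$

Theorems 3 and 4 are proved in Appendices B and D. Together they describe the worst case over a class of distributions.

- For a class containing the Gaussians, the ratio of the two interval lengths is uniformly bounded if and only if the index is bounded away from zero on the class.
- For a class with finite fourth moments that is closed under affine maps and products, the worst-case endpoint error is exactly $(1-\inf\kappa^2)W$.

The exponential distribution has $\kappa^2\approx0.816$ and the uniform has $\kappa^2=3/\pi$ (Section 4). The optimal constant in Theorem 1(a) therefore lies between $0.184$ and $0.2$, and that in Theorem 1(c) lies between $0.045$ and $0.0625$. We conjecture that the exponential minimizes the index among log-concave distributions in every dimension.

## 3 Inference

### 3.1 Estimation

We now turn Theorem 1 into a guarantee for confidence intervals. The construction applies the weak duality argument of Ji, Lei and Spector (2023) to quadratic dual functions. Assume that the propensities $e_k$ are known.

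1. On a separate training sample, fit conditional means $\hat m_k(x)$ and positive definite conditional covariances $\hat A_k(x)$ by any method.
2. For each $x$, choose measurably a block-diagonal $D=\operatorname{diag}(D_1,\dots,D_K)$ that minimizes $\sum_k\operatorname{tr}(D_k\hat A_k)$ subject to $D\succeq C(x)$.
3. On $n$ further independent observations, put $\hat\xi_k=U_k-\hat m_k(X)$ and compute
$$S^+=\hat m^TC\hat m+\sum_k\operatorname{tr}(D_k\hat A_k)+\sum_k\frac{1\{R=k\}}{e_k(X)}\Big\{\hat\xi_k^TD_k\hat\xi_k-\operatorname{tr}(D_k\hat A_k)+2(C\hat m)_k^T\hat\xi_k\Big\}.$$
4. Let $\hat\theta_{\rm UCB}$ be the sample mean of $S^+$ plus $z_{1-\alpha/2}$ standard errors, where $z_{1-\alpha/2}$ is the Gaussian quantile. Obtain $-\hat\theta_{\rm LCB}$ in the same way from $-C$.

### 3.2 Asymptotic Theory

**Theorem 5.** *Hold the fits fixed, and suppose that both scores have finite variance.*

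*(a) Whatever the fits and the conditional distributions,*
$$\liminf_{n\to\infty}\mathbb P\big([\theta_{\rm L},\theta_{\rm U}]\subseteq[\hat\theta_{\rm LCB},\hat\theta_{\rm UCB}]\big)\ge1-\alpha.$$

*(b) Suppose that, for every $k$ and almost every $x$, with $\epsilon=\epsilon(x)$,*
$$(1+\epsilon)^{-1}A_k\preceq\hat A_k\preceq(1+\epsilon)A_k,\qquad(\hat m_k-m_k)(\hat m_k-m_k)^T\preceq\epsilon A_k .$$
*Then*
$$\hat\theta_{\rm UCB}-\hat\theta_{\rm LCB}\le\mathbb E\big[\{(1+\epsilon(X))^3+\epsilon(X)\}W(X)\big]+O_P(n^{-1/2}).$$

The proof is in Appendix E. Under log-concavity and with $\epsilon(x)\le\epsilon\le1$, Theorem 1 bounds the length for two data sets by
$$\tfrac54(1+8\epsilon)(\theta_{\rm U}-\theta_{\rm L})+O_P(n^{-1/2}).$$
For any number of data sets the same holds with $5/3$ in place of $5/4$, and with $8/7$ under symmetry.

For comparison, take any interval that covers $\theta$ with probability $1-\alpha$ under every joint law compatible with the observed distribution. The laws attaining $\theta_{\rm L}$ and $\theta_{\rm U}$ generate the same data, so this interval contains both values with probability at least $1-2\alpha$. Thus, for two data sets with log-concave outcomes and accurate regressions, even exact knowledge of the conditional distributions would shorten the limiting interval by at most $20\%$.

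### 3.3 Comparison to Jiang and Janson (2025)

For two scalar outcomes, $S^+$ is the debiased score of Jiang and Janson. Their theory treats estimated propensities and proves efficiency for the Cauchy–Schwarz endpoints. Theorem 1 applies directly to the limits of their estimators, and shows how close those limits are to the identified set.

Their Proposition 1 states that both endpoints are tight when the two conditional laws differ only by location and scale. This needs a further condition, such as symmetry. Example (1) with $p=1$ satisfies their hypothesis, yet its lower endpoint is not tight. Theorem 1 shows that this failure is close to the worst possible under log-concavity.

## 4 Examples

The following rules, proved in Appendix B, make the index easy to use.

**Proposition 1.**

*(a) For a scalar distribution, $\kappa$ is the correlation between its quantile function and the Gaussian quantile function.*

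*(b) The index does not decrease under affine maps. The index of a product is the smallest index of its factors.*

*(c) If $\mathbb E[V\mid V_0]=V_0$ and $\operatorname{Cov}(V_0)\succeq\lambda\operatorname{Cov}(V)$, then $\kappa(V)^2\ge\lambda\,\kappa(V_0)^2$.*

By (a), the scalar $\kappa^2$ is the population version of the Shapiro–Francia statistic, the squared correlation in a normal quantile plot. Part (c) covers additive contamination. It also covers scale mixtures $V=\tau V'$ with $\tau>0$ independent of a centered $V'$, for which $\lambda=(\mathbb E\tau)^2/\mathbb E\tau^2$. The values below hold in every dimension.

| Conditional distribution | $\kappa^2$ |
|---|---|
| Gaussian | $1$ |
| Independent uniforms | $3/\pi\approx0.955$ |
| Any symmetric log-concave | $\ge15/16$ |
| Multivariate $t$, five degrees of freedom | $\ge8/(3\pi)\approx0.849$ |
| Independent exponentials | $\big(\int_0^1\Phi^{-1}(u)\log\frac1{1-u}\,du\big)^2\approx0.816$ |
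| Any log-concave | $\ge4/5$ |
| Independent fair coins | $2/\pi\approx0.637$ |
| Independent log-normals with log-scale $\sigma$ | $\sigma^2/(e^{\sigma^2}-1)$ |

Here $\Phi$ is the Gaussian distribution function, and the exponential integral is evaluated numerically. For fair coins, Theorem 3 recovers the classical constant $2/\pi$.

Some assumption is unavoidable. If $V$ is uniform on the $2p$ vectors $\pm\sqrt p$ times a coordinate vector, then $V$ is isotropic and $\mathbb E[V^TG]\le\sqrt p\,\mathbb E\max_i|G_i|\le\sqrt{2p\log(2p)}$. Hence $\kappa\le\sqrt{2\log(2p)/p}$, and Theorem 4(a) gives the loss mentioned in Section 1.1.

## A Proof of Theorem 2

We use three published facts about optimal transport from $\gamma$.

**Lemma 1.**

*(i) For each $\nu$ with finite second moment, there is a $\gamma$-almost everywhere unique gradient of a convex function, $T=\nabla\phi$, with $T(G)\sim\nu$. It is called the Brenier map.*

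*(ii) If $\nu=e^{-H}dy$ on $\mathbb R^p$, with $H$ smooth and $aI\preceq\nabla^2H\preceq bI$ for some $0<a\le b$, then $\phi$ is smooth and $b^{-1/2}I\preceq\nabla^2\phi\preceq a^{-1/2}I$.*

*(iii) If $\nu_n\to\nu$ in $\mathcal W_2$, then the Brenier maps converge in $L^2(\gamma)$.*

Part (i) is due to Brenier (1991). In (ii), smoothness is from Cordero-Erausquin and Figalli (2019), and the bounds follow from Caffarelli (2000) applied to $T$ and its inverse. In (iii), Corollary 5.23 of Villani (2009) gives convergence in probability, and the $L^2$ norms converge because the second moments do.

Put $c_j=j(3j-4)$. Then $c_1=-1$, and $c_j$ is positive and increasing for $j\ge2$. Norms of maps are taken in $L^2(\gamma)$.

### A.1 A Trace Inequality

**Lemma 2.** *The Brenier map $T$ from $\gamma$ to a log-concave distribution $\nu$ satisfies $\sum_{j\ge2}c_j\|T_j\|^2\le\|T_1\|^2$.*

*Proof.* First let $\nu$ be as in Lemma 1(ii). Write $J=\nabla^2\phi$, let $J^{ab}$ be the entries of $J^{-1}$, and put $\Theta_{ijr}=\partial_i\partial_j\partial_r\phi$. The change of variables formula reads
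$$\log\det J(z)=H(\nabla\phi(z))-|z|^2/2+\text{const}.$$
Differentiating once gives $\sum_{a,b}J^{ab}\Theta_{abi}=(J\nabla H)_i-z_i$, where derivatives of $H$ are evaluated at $\nabla\phi$. It follows that
$$\mathcal Lu:=\operatorname{tr}(J^{-1}\nabla^2u)-\nabla H\cdot\nabla u=e^{|z|^2/2}\operatorname{div}\big(e^{-|z|^2/2}J^{-1}\nabla u\big).\tag{3}$$
Differentiating twice gives
$$\mathcal LJ=-I+J(\nabla^2H)J+Q,\qquad Q_{ij}=\operatorname{tr}(J^{-1}\partial_iJ\,J^{-1}\partial_jJ).\tag{4}$$

Let $0\le\eta\le1$ be smooth and compactly supported, equal to one on the ball of radius $L$, with $|\nabla\eta|\le1/L$. Multiply (4) by $\eta^2J^2$, take the trace, and integrate by parts using (3). Convexity of $H$ gives $\operatorname{tr}(J^2(\nabla^2H)J^2)\ge0$, so that term can be dropped. Since $J$ and $J^{-1}$ are bounded, we obtain
$$\mathbb E\,\eta^2\Big[\operatorname{tr}(J^2Q)+\sum_{a,b}J^{ab}\operatorname{tr}\{\partial_a(J^2)\,\partial_bJ\}\Big]\le\mathbb E\operatorname{tr}J^2+\frac{C_0}L\,\mathbb E[\eta|\Theta|].\tag{5}$$
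Here $|\Theta|^2=\sum\Theta_{ijr}^2$, and $C_0$ does not depend on $L$.

At a given point, choose an orthonormal basis in which $J=\operatorname{diag}(\lambda_i)$. The bracket in (5) equals
$$\sum_{i,j,r}\Theta_{ijr}^2\Big(\frac{\lambda_i^2}{\lambda_j\lambda_r}+\frac{\lambda_i}{\lambda_r}+\frac{\lambda_j}{\lambda_r}\Big).$$
Because $\Theta$ is symmetric, each of the three ratios may be averaged over the permutations of $(i,j,r)$. Each has geometric mean one over these permutations, so the bracket is at least $3|\Theta|^2$.

Thus $I_L=(\mathbb E\eta^2|\Theta|^2)^{1/2}$ is finite and satisfies $3I_L^2\le\mathbb E\operatorname{tr}J^2+C_0I_L/L$. Letting $L\to\infty$ gives
$$3\,\mathbb E|\Theta|^2\le\mathbb E\operatorname{tr}J^2.$$
The Hermite expansion of $T$ gives $\mathbb E\operatorname{tr}J^2=\sum_jj\|T_j\|^2$ and $\mathbb E|\Theta|^2=\sum_jj(j-1)\|T_j\|^2$. This proves the lemma in the smooth case.

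For general $\nu$, let $\nu_a$ have density proportional to $e^{-a|y|^2/2}$ times the density of $\nu*N(0,aI)$. Its potential is smooth, with Hessian between $aI$ and $(a+1/a)I$, and $\nu_a\to\nu$ in $\mathcal W_2$ as $a\to0$. By Lemma 1(iii), the inequality passes to the limit for every finite partial sum. ∎

### A.2 From the Trace to Every Direction

Let $V\sim\mu$. For a positive definite matrix $P$, let $T^P$ be the Brenier map to the law of $P^{1/2}V$, and put $F^P=P^{-1/2}T^P$. Then $F^P(G)\sim\mu$, and $P\mapsto F^P$ is continuous in $L^2(\gamma)$ by Lemma 1(iii).

Let $B_j(P)=\mathbb E[F_j^P(F_j^P)^T]$. For an integer $\ell\ge1$, define
$$E_\ell(P)=\sum_{j\ge1}\min(c_j,\ell)\,B_j(P).$$
The weights are bounded, so $E_\ell$ is continuous. Also $E_\ell(P)\succeq-I$. Since $\operatorname{tr}(PB_j(P))=\|T_j^P\|^2$, Lemma 2 gives
$$\operatorname{tr}\{PE_\ell(P)\}\le0.\tag{6}$$

Put $\delta=1/\{p(\ell+1)\}$, and let $\Pi$ be the Euclidean projection onto the compact convex set
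$$\mathcal P=\{P\succeq\delta I:\operatorname{tr}P=1\}.$$
By Brouwer's theorem, the map $P\mapsto\Pi(P+E_\ell(P))$ has a fixed point $P_\ell\in\mathcal P$. Write $E=E_\ell(P_\ell)$. The characterization of the projection, together with (6), gives
$$\operatorname{tr}(P'E)\le\operatorname{tr}(P_\ell E)\le0\qquad\text{for all }P'\in\mathcal P.$$
For a unit vector $v$, take $P'=\delta I+(1-p\delta)vv^T$. Then $(1-p\delta)v^TEv\le-\delta\operatorname{tr}E\le p\delta$, that is, $v^TEv\le1/\ell$. Therefore
$$\sum_{j\ge2}\min(c_j,\ell)B_j(P_\ell)\preceq B_1(P_\ell)+I/\ell\preceq2I.\tag{7}$$

For $\ell\ge c_{r+1}$ and $r\ge1$, inequality (7) bounds the squared norm of the part of $F^{P_\ell}$ of degree above $r$ by $2p/c_{r+1}$. Polynomial maps of degree at most $r$ form a finite-dimensional space. Hence a subsequence of $F^{P_\ell}$ converges in $L^2(\gamma)$ to some $F$, and $F(G)\sim\mu$. Passing to the limit in each finite partial sum of (7) gives (2).

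If $\mu$ is symmetric, then $z\mapsto-T^P(-z)$ is also a Brenier map with the same target. By uniqueness every $T^P$ is odd, and so is $F$. ∎

## B Proofs of Theorem 3 and Proposition 1

We begin with an observation. Suppose $\mathbb E[VG^T]=N$, and let $M$ be a square contraction. With $G''$ an independent standard Gaussian vector, $G'=M^TG+(I-M^TM)^{1/2}G''$ is standard Gaussian and
$$\mathbb E[VG'^T]=NM.\tag{8}$$
Taking $M=\rho N^{-1}$ shows that, for isotropic $V$ and $\rho>0$,
$$NN^T\succeq\rho^2I\quad\Longrightarrow\quad\kappa(V)\ge\rho.\tag{9}$$

**Proof of Theorem 3.** Fix $x$. Write $U_k=m_k+L_kV_k$, where $L_k$ has full column rank and $V_k$ is isotropic. The sets $\mathcal I$ and $\mathcal S$ are the images of their counterparts for the $V_k$ under $\Sigma\mapsto L\Sigma L^T$, where $L=\operatorname{diag}(L_k)$. We may therefore assume that each $U_k$ is isotropic.

By Definition 1 and (8), each $U_k$ can be coupled with a standard Gaussian $G_k$ so that $\mathbb E[U_kG_k^T]=\kappa I$. Thus
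$$\mathbb E[U_k\mid G_k]=\kappa G_k+\sum_{j\ge2}r_{k,j}(G_k),$$
where $r_{k,j}$ has Hermite degree $j$ and $\sum_{j\ge2}\operatorname{Cov}(r_{k,j}(G_k))\preceq(1-\kappa^2)I$.

Fix $\Sigma\in\mathcal S$ and $t\in[0,1]$. Draw $Z\sim N(0,\Sigma)$, and set $G_k=\sqrt t\,Z_k+\sqrt{1-t}\,Z_k'$ with independent standard Gaussian vectors $Z_k'$. Then draw the $U_k$ independently from their conditional laws given $G_k$. This is a coupling of the $\mu_k$.

Given $Z$, the $U_k$ are independent, and Mehler's formula gives
$$\mathbb E[U_k\mid Z]=\sqrt t\,\kappa Z_k+t\,\xi_k,\qquad\xi_k=\sum_{j\ge2}t^{(j-2)/2}r_{k,j}(Z_k).$$
We have $\operatorname{Cov}(\xi_k)\preceq(1-\kappa^2)I$. Moreover, $\xi_k$ is uncorrelated with every $Z_l$, because $\mathbb E[Z_l\mid Z_k]$ is linear in $Z_k$. Adding a positive semidefinite block-diagonal matrix to $\operatorname{Cov}(\xi)$ produces $(1-\kappa^2)\Sigma'$ for some $\Sigma'\in\mathcal S$. Hence
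$$\mathbb E[U_kU_l^T]=t\kappa^2\Sigma_{kl}+t^2(1-\kappa^2)\Sigma'_{kl}\qquad(k\ne l).\tag{10}$$
At $t=1$ the diagonal blocks also agree, which proves the first claim.

Let $\Delta_+$ and $-\Delta_-$ be the maximum and minimum of $\operatorname{tr}(C\Sigma)$ over $\mathcal S$, so that $W(x)=\Delta_++\Delta_-$. Applying (10) to a maximizer and to a minimizer gives
$$\max_{\mathcal I}\operatorname{tr}(C\Sigma)\ge t\kappa^2\Delta_+-t^2(1-\kappa^2)\Delta_-,\qquad-\min_{\mathcal I}\operatorname{tr}(C\Sigma)\ge t\kappa^2\Delta_--t^2(1-\kappa^2)\Delta_+.$$
With $t=1$, each endpoint is off by at most $(1-\kappa^2)W(x)$. Adding the two inequalities shows that the tight length is at least $\{t\kappa^2-t^2(1-\kappa^2)\}W(x)$. Take $t=1$ or $t=\kappa^2/2$, and integrate over $X$. ∎

**Proof of Proposition 1.** Part (a) holds because the comonotone coupling maximizes correlation.

For (b), after standardization an affine image of an isotropic $V$ has the form $PV$, where $P$ has orthonormal rows. The pair $(PV,PG)$ shows that the index does not decrease. In particular, the index of a product is at most that of each factor. For the reverse inequality, couple each factor independently with its own Gaussian at the common level $\min_i\kappa_i$, using (8).

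For (c), take $V$ isotropic and $\lambda>0$. Write $V_0=LV_0'$ with $V_0'$ isotropic and $LL^T\succeq\lambda I$. Couple $V_0'$ with $G$ as in Definition 1, and draw $V$ given $V_0$ independently of $G$. Then $\mathbb E[VG^T]=\kappa(V_0)L$, and (9) applies. ∎

## C Proof of Theorem 1

Fix $x$ and standardize as in Appendix B. This preserves log-concavity and symmetry.

**Parts (a) and (c).** Let $F$ be the map given by Theorem 2 for one of the marginals, and let $N=\mathbb E[F(G)G^T]$. Then $F_1(z)=Nz$ and $B_1=NN^T$.

Since $c_j\ge4$ for $j\ge2$, inequality (2) gives $4(I-B_1)\preceq B_1$, so $B_1\succeq\frac45I$. If $F$ is odd, only the weights $c_j\ge15$ with $j\ge3$ occur, so $B_1\succeq\frac{15}{16}I$. By (9), $\kappa^2\ge4/5$, and $\kappa^2\ge15/16$ in the symmetric case. Theorem 3 now gives (a) and (c).

**Part (b).** The even Hermite terms shift both endpoints equally, and we cancel the odd ones by a fixed point argument.

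Let $r=\sum_{j\ge3,\ j\text{ odd}}F_j$ and $B_{\rm o}=\mathbb E[r(G)r(G)^T]$, and put $B_{\rm e}=\sum_{j\text{ even}}B_j$. We have $B_1+B_{\rm e}+B_{\rm o}=I$, and (2) gives $4B_{\rm e}+15B_{\rm o}\preceq B_1$. Eliminating $B_{\rm e}$ yields
$$NN^T=B_1\succeq\tfrac45I+\tfrac{11}5B_{\rm o}\succeq\tfrac45I+B_{\rm o}.\tag{11}$$
Use unprimed symbols for the first data set and primed symbols for the second.

For a contraction $M$, let $G,G'$ be jointly Gaussian, each standard, with $\mathbb E[GG'^T]=M$. Define
$$\Gamma(M)=\mathbb E[F(G)F'(G')^T],\qquad\Lambda(M)=\mathbb E[r(G)r'(G')^T].$$
Each $\Gamma(M)$ is the cross-covariance of a coupling of the two marginals. Replacing $G'$ by $-G'$ replaces $M$ by $-M$. Hermite components of different degrees are uncorrelated under any jointly Gaussian coupling. Consequently,
$$\tfrac12\{\Gamma(M)-\Gamma(-M)\}=NMN'^T+\Lambda(M).\tag{12}$$
The map $\Lambda$ is continuous. Indeed, approximating $r$ and $r'$ in $L^2(\gamma)$ by polynomials approximates $\Lambda$ uniformly by polynomials in $M$.

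Fix a contraction $M_0$, and put $Z(M)=\frac45M_0-\Lambda(M)$. By (11),
$$\begin{pmatrix}NN^T&Z(M)\\Z(M)^T&N'N'^T\end{pmatrix}\succeq\frac45\begin{pmatrix}I&M_0\\M_0^T&I\end{pmatrix}+\begin{pmatrix}B_{\rm o}&-\Lambda(M)\\-\Lambda(M)^T&B_{\rm o}'\end{pmatrix}\succeq0,$$
where the last matrix is the covariance of $(r(G),-r'(G'))$. Hence $N^{-1}Z(M)N'^{-T}$ is a contraction.

By Brouwer's theorem, the map $M\mapsto N^{-1}Z(M)N'^{-T}$ has a fixed point in the compact convex set of contractions. At that point, (12) becomes
$$\Gamma(M)-\Gamma(-M)=\tfrac85M_0.$$

The off-diagonal blocks of the matrices in $\mathcal S$ are exactly the contractions, so $W(x)=4\|C_{12}\|_*$. Choose $M_0$ with $\operatorname{tr}(C_{12}^TM_0)=\|C_{12}\|_*$. The two couplings above give values of $\operatorname{tr}(C\Sigma)=2\operatorname{tr}(C_{12}^T\Sigma_{12})$ that differ by $\frac{16}5\|C_{12}\|_*=\frac45W(x)$. Integrating over $X$ completes the proof. ∎

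## D Proof of Theorem 4

**Part (a).** Let $\mathcal M$ be the compact convex set of matrices $\mathbb E[VG^T]$ over all couplings with $V\sim\mu$. By (8), $\mathcal M$ contains $\rho I$ if and only if it contains $\rho M$ for every contraction $M$. Comparing support functions gives
$$\kappa=\min_{\|S\|_*=1}\ \max_{\text{couplings}}\mathbb E[V^TSG].$$
Let $S$ attain the minimum. After rotating $G$, we may assume that $S\succeq0$ and $\operatorname{tr}S=1$. Since $\mathcal M=-\mathcal M$, the tight interval for $\mathbb E[V^TSG]$ is $[-\kappa,\kappa]$. The Cauchy–Schwarz interval is $[-1,1]$.

**Part (b).** Fix $\delta_0>0$ and keep this $S$. Kantorovich duality for the cost $|z-Sv|^2/2$ holds with bounded continuous dual functions (Villani, 2009, Theorem 5.10). Subtracting them from $|z|^2/2$ and $|Sv|^2/2$ gives continuous functions $\varphi,\psi$ of at most quadratic growth such that
$$z^TSv\le\varphi(z)+\psi(v),\qquad\mathbb E\varphi(G)+\mathbb E\psi(V)\le\kappa+\delta_0.$$
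The fourth moment assumption makes $s^2=\operatorname{Var}\psi(V)$ finite.

On $\mathbb R^{Np}$, let $S_N=\operatorname{diag}(S,\dots,S)$, and let $\varphi_N,\psi_N$ be the sums of $\varphi,\psi$ over the $N$ blocks. For $q\ge Np$, let $O_1,O_2,\dots$ be independent, uniformly distributed $q\times Np$ matrices with orthonormal columns.

For $|\zeta|=\sqrt q$, the law of $O_1^T\zeta$ does not depend on $\zeta$. It converges to the standard Gaussian as $q\to\infty$, with bounded fourth moments. Thus $\mathbb E\varphi_N(O_1^T\zeta)\to N\mathbb E\varphi(G)$. Fix a large $q$. By the uniform law of large numbers on the sphere, we can then fix $K>q$ and matrices $O_1,\dots,O_K$ such that
$$\max_{|\zeta|=\sqrt q}\ \frac1K\sum_k\varphi_N(O_k^T\zeta)\le N\,\mathbb E\varphi(G)+1.\tag{13}$$

Let each $U_k$ have law $\mu^{\otimes N}$, and take
$$\theta=q\,\mathbb E|\bar U|^2,\qquad\bar U=\frac1K\sum_kO_kS_NU_k.$$
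We retain the identified diagonal terms here, which changes no difference between bounds.

*The Cauchy–Schwarz bounds.* For $Z\sim N(0,I_q)$, the covariance of $(O_1^TZ,\dots,O_K^TZ)$ belongs to $\mathcal S$. With $\bar S=K^{-1}\sum_kO_kS_NO_k^T$, this gives
$$\theta_{\rm U}^{\rm CS}\ge q\operatorname{tr}(\bar S^2)\ge(\operatorname{tr}\bar S)^2=N^2.$$
The quadratic form is nonnegative, and independent $U_k$ give it a value of at most $qN/K<N^2$. Hence $\theta_{\rm L}^{\rm CS}\ge0$ and $0<W\le\theta_{\rm U}^{\rm CS}$.

*The tight bound.* Under any coupling, (13) gives the pointwise inequality
$$\sqrt q\,|\bar U|=\max_{|\zeta|=\sqrt q}\frac1K\sum_k(O_k^T\zeta)^TS_NU_k\le N\mathbb E\varphi(G)+1+\frac1K\sum_k\psi_N(U_k).$$
Each $\psi_N(U_k)$ has mean $N\mathbb E\psi(V)$ and variance $Ns^2$. By Minkowski's inequality,
$$\sqrt{\theta_{\rm U}}\le N(\kappa+\delta_0)+1+s\sqrt N.$$

Choosing $\delta_0$ small and then $N$ large gives $\theta_{\rm U}\le(\kappa^2+\delta)\theta_{\rm U}^{\rm CS}$. If $1-\kappa^2-\delta\ge0$, it follows that $\theta_{\rm U}^{\rm CS}-\theta_{\rm U}\ge(1-\kappa^2-\delta)W$. Otherwise the claim is trivial. ∎

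## E Proof of Theorem 5

Fix $x$, and put $b=m-\hat m$ and $A=\operatorname{diag}(A_k)$. Since $R$ is independent of $U$ given $X$,
$$\mathbb E[S^+\mid X=x]=m^TCm+\operatorname{tr}(DA)+b^T(D-C)b.\tag{14}$$
The last term is nonnegative. Also $\operatorname{tr}(DA)=\operatorname{tr}(D\Sigma)\ge\operatorname{tr}(C\Sigma)$ for every $\Sigma\in\mathcal S(x)$. Hence $\mathbb ES^+\ge\theta_{\rm U}^{\rm CS}\ge\theta_{\rm U}$. The same argument applies to $-C$, and the central limit theorem with a union bound proves (a).

For (b), write $\Delta_\pm(A)$ for the maximum of $\pm\operatorname{tr}(C\Sigma)$ over $\Sigma\succeq0$ with $\Sigma_{kk}=A_k$. Because $C$ has zero diagonal blocks, these constraints can be relaxed to $\Sigma_{kk}\preceq A_k$. Thus $\Delta_\pm$ is monotone and homogeneous in $A$. The constraint $D\succeq C$ also forces $D_k\succeq0$.

The program defining $D$ is the dual of the one defining $\Delta_+(\hat A)$, and both are strictly feasible. Therefore $\operatorname{tr}(D\hat A)=\Delta_+(\hat A)$, and
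$$\operatorname{tr}(DA)\le(1+\epsilon)\Delta_+(\hat A)\le(1+\epsilon)^2\Delta_+(A).$$
The diagonal blocks of $bb^T$ are at most $\epsilon A_k$, so
$$b^TDb\le\epsilon\operatorname{tr}(DA),\qquad-b^TCb\le\epsilon\Delta_-(A).$$
Hence (14) is at most $m^TCm+(1+\epsilon)^3\Delta_+(A)+\epsilon\Delta_-(A)$.

Add the corresponding bound for $-C$, use $W(x)=\Delta_+(A)+\Delta_-(A)$, and integrate over $X$. The sample means differ from their expectations by $O_P(n^{-1/2})$, and the standard errors are of the same order. This proves (b). ∎
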